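\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hB}{\widehat{\BB}_{C,n}^M}
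\newcommand{\hG}{\widehat{\GG}_{C,n}^M}
\newcommand{\pconv}{\overset{\PP}{\longrightarrow}}
\newcommand{\cconv}{\overset{\PP}{\underset{\xi}{\longrightarrow}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\Large\bf A short proof of the consistency of the tapered block\\[3pt] multiplier technique under strong mixing}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The tapered block multiplier technique of B\"ucher and Ruppert approximates the law of the empirical copula process of a strongly mixing time series. A short and self-contained proof of its consistency is given. One elementary fourth moment inequality, summed over all cells of a partition, yields tightness, the Lyapunov condition and the convergence of the conditional variance. No functional central limit theorem is quoted. The argument needs only mixing coefficients of order $r^{-a}$ for some $a>1$, whatever the dimension, and four moments of the multipliers. Ties are allowed.
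\end{abstract}

\section{Introduction}

Many rank-based procedures in finance and risk management are functionals of the empirical copula. When the observations form a time series, the Gaussian limit of the empirical copula process involves the serial dependence at all lags, so critical values are usually obtained by resampling.

For independent observations, the multiplier method of \citet{RS09} serves this purpose, and \citet{Seg12} justifies it under mild smoothness assumptions. Serially dependent multipliers go back to \citet[Section~3.3]{Buh93}; see \citet{Sha10} and \citet{DLLN15} for the related dependent wild bootstrap. \citet{BR13} carry the idea over to copulas. Their consistency theorem (Theorem~3 in the arXiv version), which underlies their change point tests, is our subject. The original proof takes its central step, a conditional functional central limit theorem, from B\"uhlmann's thesis. With it comes the following condition on the mixing coefficients, for dimension $d$ and block length $\mathcal O(n^{1/2-\eps})$:
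\begin{equation}\label{eq:old}
\sum_{r\ge1}(r+1)^p\sqrt{\alpha(r)}<\infty,\qquad p=\max\{8d+12,\lfloor2/\eps\rfloor+1\}.
\end{equation}
The closest later work is \citet{BK16}. These authors prove an unconditional and sequential version for $\alpha(r)=\mathcal O(r^{-a})$ with $a>3+3d/2$. They use big and small blocks for the finite-dimensional distributions and a separate fourth moment bound for the increment over a single box for equicontinuity. Their copula result excludes ties. Conditional statements then follow from the equivalence established in \citet{BK19}.

We prove the theorem of B\"ucher and Ruppert directly. Three observations keep the proof short. First, we sum moments over all cells of a partition before using the mixing assumption. The number of cells then drops out, and chaining reduces to the triangle inequality. Second, the finite dependence range $m$ of the multipliers restricts two of the three gaps in a fourth moment, so that one covariance inequality, always applied to the middle gap, suffices. On blocks of length $m^2$, the same bound also gives the conditional central limit theorem. Third, passing to ranks is an exact change of the argument of the process. As a by-product, \eqref{eq:old} is relaxed to $\alpha(r)=\mathcal O(r^{-a})$ with $a>1$. This is the condition of \citet{Rio00} for the empirical process itself. B\"ucher and Ruppert expected such an improvement, and we are not aware of an earlier proof. For the block bootstrap on the real line, comparable rates are due to \citet{Pel98}.

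Several of the devices are borrowed. The use of random signs to sum covariances and the dyadic decomposition of orthants come from \citet[Chapters~1 and~7]{Rio00}. Cutting a fourth moment at a gap is classical \citep{Bil68}, as is Bernstein's method of big and small blocks. The treatment of the estimated derivatives follows \citet{Seg12}.

Section~\ref{sec:main} describes the resampling scheme and states the theorem. Section~\ref{sec:steps} presents the three propositions behind it, and Section~\ref{sec:concl} closes with a summary. Complete proofs are collected in Appendix~\ref{app}.

\section{Multiplier inference for serially dependent observations}\label{sec:main}

\subsection{The limiting processes}

Let $(\bX_j)_{j\in\Z}$ be a strictly stationary process in $\R^d$ with continuous marginal distribution functions $F_1,\dots,F_d$. Put $U_{j,i}=F_i(X_{j,i})$. The vector $\bU_j=(U_{j,1},\dots,U_{j,d})$ has uniform margins. We denote its law by $\nu$ and its distribution function, the copula, by $C$. With $\Fc_t=\sigma(\bX_j:j\le t)$ and $\Fc^t=\sigma(\bX_j:j\ge t)$, the strong mixing coefficients are the nonincreasing numbers
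\[
\alpha(r)=\sup\{|\PP(A\cap B)-\PP(A)\PP(B)|:A\in\Fc_0,\ B\in\Fc^r\},\qquad r\ge0.
\]
Given $\bX_1,\dots,\bX_n$, the pseudo-observations and the empirical copula are
\[
\widehat U_{j,i}=\frac1n\sum_{s=1}^n\ind_{\{X_{s,i}\le X_{j,i}\}},\qquad
\widehat C_n(\bu)=\frac1n\sum_{j=1}^n\ind_{\{\widehat\bU_j\le\bu\}}.
\]
We write $\|\cdot\|$ for the supremum norm, both of vectors and on the space $\ell^\infty([0,1]^d)$ of bounded functions. Let $\BB_C$ be the tight centered Gaussian element of this space with covariance
\[
\gamma(\bu,\bv)=\sum_{h\in\Z}\Cov\big(\ind_{\{\bU_0\le\bu\}},\ind_{\{\bU_h\le\bv\}}\big).
\]
The smoothness condition of \citet{Seg12} reads
\begin{equation}\label{eq:smooth}
D_iC=\partial C/\partial u_i\ \text{ exists and is continuous on }\{\bu\in[0,1]^d:0<u_i<1\},\quad i=1,\dots,d.
\end{equation}
For $u_i\in\{0,1\}$, define $D_iC(\bu)$ as the upper limit of the one-sided difference quotients. Then $0\le D_iC\le1$ everywhere. Let $\bu^{(i)}$ have $i$th coordinate $u_i$ and all other coordinates equal to one. The process to be approximated is
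\[
\GG_C=\Psi\BB_C,\qquad\text{where}\quad(\Psi x)(\bu)=x(\bu)-\sum_{i=1}^dD_iC(\bu)\,x(\bu^{(i)}).
\]

\subsection{The resampling technique}

For each $n$, let $(\xi_j)_{j\in\Z}=(\xi_{j,n})_{j\in\Z}$ be a strictly stationary sequence of multipliers with the following properties.
\begin{description}
\item[A1] The multipliers are independent of $(\bX_j)_{j\in\Z}$.
\item[A2] They are positive and $m$-dependent for an integer $m=m(n)\to\infty$. That is, $(\xi_j)_{j\le t}$ and $(\xi_j)_{j\ge t+m}$ are independent for every $t$.
\item[A3] $\EE\xi_{0,n}=1$, $\sup_n\EE\xi_{0,n}^4<\infty$, and $v_n(h):=\Cov(\xi_{0,n},\xi_{h,n})\to1$ for each fixed $h$.
\end{description}

\begin{example}
Let $\xi_j=\Gamma_j+\dots+\Gamma_{j+m-1}$, with independent Gamma variables $\Gamma_j$ of shape $1/m$ and scale one. Then $\xi_j$ is standard exponential and $v_n(h)=\max\{0,1-|h|/m\}$. These are the multipliers with uniform weights in \citet{BR13}.
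\end{example}

Let $\widehat{D_iC_n}$, $i=1,\dots,d$, be estimators computed from the data which satisfy:
\begin{description}
\item[C1] $\|\widehat{D_iC_n}\|\le K_0$ for some constant $K_0$ and all $n$.
\item[C2] $\sup_{\bu:\,\delta\le u_i\le1-\delta}|\widehat{D_iC_n}(\bu)-D_iC(\bu)|\pconv0$ for each $\delta\in(0,1/2)$.
\end{description}
Here $\pconv$ is convergence in outer probability. With $\bar\xi=n^{-1}\sum_{j=1}^n\xi_j$, the multiplier processes are
\begin{align*}
\hB(\bu)&=\sqrt n\,\Big\{\frac1n\sum_{j=1}^n\frac{\xi_j}{\bar\xi}\ind_{\{\widehat\bU_j\le\bu\}}-\widehat C_n(\bu)\Big\},\\
\hG(\bu)&=\hB(\bu)-\sum_{i=1}^d\widehat{D_iC_n}(\bu)\,\hB(\bu^{(i)}).
\end{align*}
Let $\EE_\xi$ denote integration over the multipliers with the data held fixed. Let $BL_1$ be the set of $1$-Lipschitz maps $\phi:\ell^\infty([0,1]^d)\to[-1,1]$. As in \citet{Kos08}, the notation $Y_n\cconv Y$ means that
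\begin{align}
\sup_{\phi\in BL_1}|\EE_\xi\phi(Y_n)-\EE\phi(Y)|&\pconv0,\label{eq:cw1}\\
\EE_\xi\phi(Y_n)^*-\EE_\xi\phi(Y_n)_*&\pconv0\quad\text{for each }\phi\in BL_1,\label{eq:cw2}
\end{align}
where the stars denote jointly measurable majorants and minorants.

\begin{theorem}\label{thm}
Suppose that $\alpha(r)=\mathcal O(r^{-a})$ for some $a>1$, and that {\bf A1}--{\bf A3} hold with $m(n)=\mathcal O(n^{1/2-\eps})$ for some $0<\eps<1/2$. Then
\[
\hB\cconv\BB_C\quad\text{in }\ell^\infty([0,1]^d).
\]
If in addition \eqref{eq:smooth}, {\bf C1} and {\bf C2} hold, then
\[
\hG\cconv\GG_C\quad\text{in }\ell^\infty([0,1]^d).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm} contains the theorem of \citet{BR13}. There, $m=\lceil c\,l(n)\rceil$ for a block length $l(n)=\mathcal O(n^{1/2-\eps})$, all moments of the multipliers are bounded, and \eqref{eq:old} is assumed, which implies $\alpha(r)=\mathcal O(r^{-2p})$. The covariances have the form $v_n(h)=v(h/l(n))$ with $v(0)=1$. The convergence $v_n(h)\to1$ amounts to continuity of $v$ at zero along the points $h/l(n)$. It is tacit in \citet{BR13}, holds in their examples, and is made explicit in condition (M3) of \citet{BK16}.

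This requirement cannot be weakened. Suppose that $v_n(0)=1$ and that $v_n(h)\to v^*\ne1$ along a subsequence, for some $h\ge1$. Take $X_{j,1}=e_j+e_{j-h}$ with independent standard normal $e_j$, and let the other coordinates be independent white noise. Our proof uses the limit of $v_n$ only in \eqref{eq:mean}. Hence it shows that, along the subsequence, the conditional limit of $\hB(1/2,1,\dots,1)$ has variance $1/4+v^*/6$, while the variance of $\BB_C(1/2,1,\dots,1)$ is $1/4+1/6$.
\end{remark}

\section{The three steps of the argument}\label{sec:steps}

From now on, the assumptions of the first part of Theorem~\ref{thm} are in force. The letter $K$ denotes constants that depend only on $d$, the mixing rate, and the bounds on $m(n)$ and $\EE\xi_{0,n}^4$. We discard the null event on which some $U_{j,i}$ is zero. For a Borel set $A\subset[0,1]^d$, put
\[
\WW_n(A)=\frac1{\sqrt n}\sum_{j=1}^n(\xi_j-\bar\xi)\ind_A(\bU_j),\qquad g_A=\ind_A-\nu(A).
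\]
For the orthant $A=(\mathbf 0,\bu]=\prod_i(0,u_i]$ we simply write $\WW_n(\bu)$ and $g_\bu$. We will show that $\WW_n$ converges conditionally to $\BB_C$, and that $\hB$ is uniformly close to $\WW_n$.

\subsection{A moment inequality}

Call a finite family $\Hc$ of measurable functions on $[0,1]^d$ \emph{admissible} if $\int f\,d\nu=0$ for all $f\in\Hc$ and $\sum_{f\in\Hc}|f|\le2$. The functions $g_A$ belonging to any finite collection of disjoint sets form an admissible family. So does a single centered function bounded by two. With $\eta_j=\xi_j-1$ and $J\subset\{1,\dots,n\}$, define
\[
Z_J(f)=\frac1{\sqrt n}\sum_{j\in J}\eta_jf(\bU_j),\qquad
c_f(h)=\EE f(\bU_0)f(\bU_h),\qquad\rho(f)=\sum_{h\in\Z}|c_f(h)|,
\]
and write $Z=Z_{\{1,\dots,n\}}$. The point of the next result is that the size of the family does not enter the bounds.

\begin{proposition}\label{prop:mom}
Let $\Hc$ be admissible and $J\subset\{1,\dots,n\}$.
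\begin{enumerate}
\item[(a)] $\sum_{f\in\Hc}\EE Z_J(f)^2\le K|J|/n$. The same holds if all $\eta_j$ are replaced by $1$.
\item[(b)] $\sum_{f\in\Hc}\EE Z_J(f)^4\le Kn^{-2}\big\{|J|^2\max_{f\in\Hc}\rho(f)+|J|\,m^2\big\}$.
\item[(c)] $\EE\max_{A\in\mathcal A}|\WW_n(A)-Z(g_A)|\le K\sqrt{m/n}$ for any finite collection $\mathcal A$ of disjoint Borel sets.
\end{enumerate}
\end{proposition}

\subsection{Reduction to a finite grid}

For an integer $L\ge0$, let $\pi_Lt=2^{-L}\lfloor2^Lt\rfloor$, and let $\pi_L$ act coordinatewise on vectors. Applying part (b) to dyadic partitions gives the following.

\begin{proposition}\label{prop:grid}
$\lim_{L\to\infty}\limsup_{n\to\infty}\EE\|\WW_n-\WW_n\circ\pi_L\|=0$.
\end{proposition}

\subsection{Convergence on a finite grid}

Applying part (b) to a single function and to blocks of length $m^2$ gives the finite-dimensional limit.

\begin{proposition}\label{prop:fidi}
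Let $T\subset[0,1]^d$ be finite. The bounded Lipschitz distance between the conditional law of $(\WW_n(\bu))_{\bu\in T}$ given the data and the law of $(\BB_C(\bu))_{\bu\in T}$ tends to zero in probability.
\end{proposition}

\section{Conclusion}\label{sec:concl}

Consistency of the tapered block multiplier technique follows from a covariance inequality, one fourth moment computation and the central limit theorem for independent summands. The resulting mixing condition is the one commonly used for the empirical copula process itself. We have not treated the sequential process of \citet{BK16} or almost sure conditional convergence.

\appendix
\section{Proofs}\label{app}

We use the following standard facts.
\begin{description}
\item[F1] If $Y$ is $\Fc_t$-measurable and $Y'$ is $\Fc^{t+r}$-measurable, with $r\ge0$, $|Y|\le b$ and $|Y'|\le b'$, then $|\Cov(Y,Y')|\le4bb'\alpha(r)$ \citep{Ibr62}.
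\item[F2] If the rows of a triangular array consist of independent centered random vectors $\mathbf Y_k$ with $\sum_k\Cov(\mathbf Y_k)\to\Sigma$ and $\sum_k\EE\|\mathbf Y_k\|^4\to0$, then $\sum_k\mathbf Y_k$ converges weakly to $N(0,\Sigma)$ (Lyapunov's theorem). In Euclidean space, the bounded Lipschitz distance metrizes weak convergence.
\item[F3] A centered Gaussian process on $[0,1]^d$ whose increments have variance at most $K\|\bu-\bv\|^\theta$, $\theta>0$, has a continuous version (Kolmogorov's criterion). A tight law on $\ell^\infty([0,1]^d)$ is determined by its finite-dimensional marginals \citep[Lemma~1.5.3]{VW96}.
\end{description}

\begin{lemma}\label{lem}
Let finitely many $\Fc_t$-measurable variables $Y_s$ and $\Fc^{t+r}$-measurable variables $Y_s'$ satisfy $\sum_s|Y_s|\le b$ and $\sum_s|Y_s'|\le b'$. Then $\sum_s|\Cov(Y_s,Y_s')|\le4bb'\alpha(r)$.
\end{lemma}

\begin{proof}
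After changing the signs of some $Y_s$, all the covariances are nonnegative. Their sum is the average of $\Cov(\sum_se_sY_s,\sum_se_sY_s')$ over all choices of signs $e_s=\pm1$. Apply {\bf F1} to each term of the average.
\end{proof}

Fix $0<\theta<1-1/a$. Lemma~\ref{lem} and the bound $|c_{g_A}(h)|\le\min\{\nu(A),\alpha(|h|)\}\le\nu(A)^\theta\alpha(|h|)^{1-\theta}$ give, for admissible $\Hc$ and Borel sets $A$,
\begin{equation}\label{eq:rho}
\sum_{f\in\Hc}\rho(f)\le16\sum_{h\in\Z}\alpha(|h|)\le K,\qquad\rho(g_A)\le K\nu(A)^\theta.
\end{equation}
For $\bu\le\bv$, the set $A=(\mathbf0,\bv]\setminus(\mathbf0,\bu]$ has $\nu(A)\le d\|\bu-\bv\|$, and therefore $\Var\{\BB_C(\bv)-\BB_C(\bu)\}\le\rho(g_A)\le K\|\bu-\bv\|^\theta$. The bound extends to arbitrary $\bu,\bv$ by passing through their coordinatewise minimum. By {\bf F3}, we may take $\BB_C$ to have continuous paths.

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
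(a) Since $v_n$ is uniformly bounded,
\[
\EE Z_J(f)^2=\frac1n\sum_{j,j'\in J}v_n(j-j')\,c_f(j-j')\le K\rho(f)\frac{|J|}n.
\]
Sum over $f$ and use \eqref{eq:rho}. If all $\eta_j$ are replaced by $1$, the factor $v_n$ is replaced by $1$.

(b) Write $f_j=f(\bU_j)$. Consider indices $j_1\le j_2\le j_3\le j_4$ in $J$, with gaps $r_s=j_{s+1}-j_s$. The moment $\EE\eta_{j_1}\eta_{j_2}\eta_{j_3}\eta_{j_4}$ is bounded by H\"older's inequality. It vanishes unless $r_1<m$ and $r_3<m$, because otherwise an outer factor is centered and independent of the other three. For the data, Lemma~\ref{lem} applied to the products $f_{j_1}f_{j_2}$ and $f_{j_3}f_{j_4}$ gives
\[
\sum_{f\in\Hc}|\EE f_{j_1}f_{j_2}f_{j_3}f_{j_4}|\le\sum_{f\in\Hc}|c_f(r_1)\,c_f(r_3)|+64\,\alpha(r_2).
\]
Now sum over the quadruples with $r_1,r_3<m$. Parametrize them by $(j_1,j_3,r_1,r_3)$ in the first term and by $(j_1,r_1,r_3,r_2)$ in the second. Each quadruple has at most $24$ orderings, so by {\bf A1}
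\[
n^2\sum_{f\in\Hc}\EE Z_J(f)^4\le K\Big\{|J|^2\sum_{f\in\Hc}\rho(f)^2+|J|\,m^2\sum_{r\ge0}\alpha(r)\Big\}.
\]
The claim follows from \eqref{eq:rho}.

(c) Let $\bar\eta=\bar\xi-1$, so that $\EE\bar\eta^2\le Km/n$. The weights $\xi_j-\bar\xi=\eta_j-\bar\eta$ sum to zero, whence
\[
\WW_n(A)-Z(g_A)=-\bar\eta\cdot\frac1{\sqrt n}\sum_{j=1}^ng_A(\bU_j).
\]
Bound the maximum over $A$ by the Euclidean norm, and apply the Cauchy--Schwarz inequality and (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
Let $\Ic_k$ be the partition of $(0,1]$ into $2^k$ left-open intervals of length $2^{-k}$. For a vector $\bk$ of $d$ nonnegative integers, let $\Pc_\bk$ be the partition of $(0,1]^d$ into the boxes $I_1\times\dots\times I_d$ with $I_i\in\Ic_{k_i}$. As the margins of $\nu$ are uniform, each such box has measure at most $2^{-\|\bk\|}$. Bounding a maximum of fourth powers by their sum, we obtain from Proposition~\ref{prop:mom}(b), (c) and \eqref{eq:rho} that
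\begin{equation}\label{eq:level}
\EE\max_{R\in\Pc_\bk}|\WW_n(R)|\le K\big\{2^{-\theta\|\bk\|/4}+(m^2/n)^{1/4}\big\}.
\end{equation}

Put $N=\lceil2\log_2n\rceil$, let $n$ be so large that $N>L$, and set $\pi_{-1}=0$. For $k\ge0$, the interval $(\pi_{k-1}t,\pi_kt]$ is empty or belongs to $\Ic_k$. Hence $(\mathbf0,\pi_N\bu]\setminus(\mathbf0,\pi_L\bu]$ is the disjoint union, over $L<\|\bk\|\le N$, of the boxes $\prod_i(\pi_{k_i-1}u_i,\pi_{k_i}u_i]$, and each of these is empty or belongs to $\Pc_\bk$. Summing \eqref{eq:level} gives
\[
\EE\|\WW_n\circ\pi_N-\WW_n\circ\pi_L\|\le K\sum_{s>L}(s+1)^d2^{-\theta s/4}+K(N+1)^d(m^2/n)^{1/4}.
\]
The last term tends to zero as $n\to\infty$, and the series tends to zero as $L\to\infty$.

It remains to show that $\EE\|\WW_n-\WW_n\circ\pi_N\|\to0$. Let $w_j=|\xi_j-\bar\xi|$. A point of $(\mathbf0,\bu]\setminus(\mathbf0,\pi_N\bu]$ has, for some $i$, its $i$th coordinate in $(\pi_Nu_i,u_i]$, and this interval lies in a member of $\Ic_N$. Thus
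\[
\|\WW_n-\WW_n\circ\pi_N\|\le\frac1{\sqrt n}\sum_{i=1}^d\max_{I\in\Ic_N}S_{i,I},\qquad S_{i,I}=\sum_{j=1}^nw_j\ind_I(U_{j,i}).
\]
Fix $i$, and put $w^*=\max_{j\le n}w_j$ and $r=\lceil n^{1/5}\rceil$. Separating close from distant pairs of indices shows that $S_{i,I}^2\le2rw^*S_{i,I}+Q$, where
\[
Q=\sum_{|j-j'|\ge r}w_jw_{j'}\sum_{I\in\Ic_N}\ind_I(U_{j,i})\ind_I(U_{j',i}).
\]
Therefore $\max_IS_{i,I}\le2rw^*+\sqrt Q$. The $w_j$ have bounded fourth moments, so $r\,\EE w^*\le Krn^{1/4}=o(\sqrt n)$. By Lemma~\ref{lem}, the inner sum in $Q$ has expectation at most $2^{-N}+4\alpha(|j-j'|)$. Hence $\EE Q\le K\{n^22^{-N}+n\sum_{h\ge r}\alpha(h)\}=o(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fidi}]
Cut $\{1,\dots,n\}$ into blocks $J_1,\dots,J_\kappa$ of length $m^2$, each followed by a gap of length $m$; the last block or gap may be incomplete. Let $J_0$ be the union of the gaps. Then $\kappa\le Kn/m^2$ and $|J_0|\le n/m$.

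Let $f$ be centered and bounded by two. Given the data, the variables $Y_k=Z_{J_k}(f)$, $k=1,\dots,\kappa$, are independent and centered. By Proposition~\ref{prop:mom},
\begin{equation}\label{eq:lyap}
\EE Z_{J_0}(f)^2\le\frac Km\to0,\qquad\EE Y_k^4\le\frac{Km^4}{n^2},\qquad\sum_{k=1}^\kappa\EE Y_k^4\le\frac{Km^2}n\to0.
\end{equation}
We claim that the conditional variances $V_k=\EE_\xi Y_k^2$ satisfy
\begin{equation}\label{eq:var}
\sum_{k=1}^\kappa V_k\pconv\sigma^2(f):=\sum_{h\in\Z}c_f(h).
\end{equation}
By {\bf A3} and dominated convergence,
\begin{equation}\label{eq:mean}
\EE Z(f)^2=\sum_{|h|<n}\Big(1-\frac{|h|}n\Big)v_n(h)\,c_f(h)\to\sigma^2(f).
\end{equation}
Thus $\EE\sum_kV_k=\EE\{Z(f)-Z_{J_0}(f)\}^2\to\sigma^2(f)$. Next,
\[
V_k=\frac1n\sum_{j,j'\in J_k}v_n(j-j')f(\bU_j)f(\bU_{j'})
\]
depends only on the observations in $J_k$. It satisfies $|V_k|\le Km^3/n$, because $v_n(h)=0$ for $|h|\ge m$, and $\EE V_k^2\le\EE Y_k^4$ by Jensen's inequality. Use the Cauchy--Schwarz inequality for equal or neighboring blocks and {\bf F1} for all other pairs. This gives
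\[
\Var\Big(\sum_{k=1}^\kappa V_k\Big)\le K\kappa\Big\{\frac{m^4}{n^2}+\frac{m^6}{n^2}\sum_{h\ge1}\alpha(hm^2)\Big\}\le\frac{Km^2}n\to0,
\]
since $m^2\sum_{h\ge1}\alpha(hm^2)\le\sum_{r\ge1}\alpha(r)$ by monotonicity. This proves \eqref{eq:var}.

Now let $\mathbf Y_k=(Z_{J_k}(g_\bu))_{\bu\in T}$. By \eqref{eq:var} for the functions $f=g_\bu+g_\bv$ and polarization, the conditional covariance matrix of $\sum_{k=1}^\kappa\mathbf Y_k$ converges in probability to $(\gamma(\bu,\bv))_{\bu,\bv\in T}$. By \eqref{eq:lyap} and Proposition~\ref{prop:mom}(c),
\[
\sum_{k=1}^\kappa\EE_\xi\|\mathbf Y_k\|^4\pconv0,\qquad\EE_\xi\Big\|(\WW_n(\bu))_{\bu\in T}-\sum_{k=1}^\kappa\mathbf Y_k\Big\|\pconv0.
\]
Every subsequence has a further subsequence along which these three limits hold almost surely. Along it, {\bf F2} applies for almost every realization of the data, and the proposition follows.
\end{proof}

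\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 1: the process $\WW_n$.} For $\phi\in BL_1$,
\begin{multline*}
|\EE_\xi\phi(\WW_n)-\EE\phi(\BB_C)|\le\EE_\xi\|\WW_n-\WW_n\circ\pi_L\|+|\EE_\xi\phi(\WW_n\circ\pi_L)-\EE\phi(\BB_C\circ\pi_L)|\\
+\EE\min\{2,\|\BB_C\circ\pi_L-\BB_C\|\}.
\end{multline*}
For fixed $L$, the middle term tends to zero in probability, uniformly in $\phi$, by Proposition~\ref{prop:fidi} with $T=\pi_L([0,1]^d)$. Letting $L\to\infty$ and using Proposition~\ref{prop:grid} and the continuity of $\BB_C$, we obtain \eqref{eq:cw1} for $\WW_n$ and $\BB_C$.

Let $\omega_\delta(x)=\sup_{\|\bu-\bv\|<\delta}|x(\bu)-x(\bv)|$. By right-continuity, $\omega_\delta(\WW_n)$ and $\|\WW_n\|$ are measurable. In \eqref{eq:cw1}, choose $\phi=\min\{1,\|\cdot\|/t\}$ with $t\ge1$ and $\phi=\min\{1,\omega_\delta/2\}$, and take expectations. Since $\BB_C$ is continuous, this yields
\begin{equation}\label{eq:equi}
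\|\WW_n\|=\mathcal O_\PP(1),\qquad\lim_{\delta\downarrow0}\limsup_{n\to\infty}\PP\{\omega_\delta(\WW_n)>\tau\}=0\quad\text{for all }\tau>0.
\end{equation}
Note also that \eqref{eq:cw1} passes from $Y_n$ to $Y_n'$ whenever $\|Y_n-Y_n'\|\pconv0$. Indeed, $|\EE_\xi\phi(Y_n)-\EE_\xi\phi(Y_n')|\le\EE_\xi\min\{2,\|Y_n-Y_n'\|^*\}$, and this bound tends to zero in mean.

\emph{Step 2: ranks.} Let $G_i$ be the empirical distribution function of $U_{1,i},\dots,U_{n,i}$. Almost surely, no $X_{j,i}$ lies in one of the countably many closed intervals on which $F_i$ is constant, and then $\widehat U_{j,i}=G_i(U_{j,i})$. Proposition~\ref{prop:mom}(a) gives $G_i(t)\pconv t$ for each $t\in[0,1]$. By monotonicity, $\Delta:=\max_i\sup_{t\in[0,1]}|G_i(t)-t|\pconv0$.

Let $q_i(t)$ be the largest among $0$, $t-\Delta$ and those $U_{j,i}$ for which $G_i(U_{j,i})\le t$. Then $q_i(t)\in[0,1]$ and $|q_i(t)-t|\le\Delta$. If $G_i(U_{j,i})>t$, then $U_{j,i}$ exceeds every number in this list. Hence $\widehat U_{j,i}\le t$ if and only if $U_{j,i}\le q_i(t)$, whether or not there are ties. We obtain the identity
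\[
\hB(\bu)=\WW_n\big(q_1(u_1),\dots,q_d(u_d)\big)\big/\bar\xi.
\]
Together with $\bar\xi\pconv1$ and \eqref{eq:equi}, it shows that $\|\hB-\WW_n\|\pconv0$. So \eqref{eq:cw1} and \eqref{eq:equi} hold for $\hB$. Furthermore, $\hB$ depends on the data only through the ranks, which take finitely many values, and for each of these it is continuous in $(\xi_1,\dots,\xi_n)$. It is therefore Borel measurable, and \eqref{eq:cw2} is trivial. This proves the first assertion.

\emph{Step 3: derivatives.} The map $\Psi$ is Lipschitz with constant $d+1$, so \eqref{eq:cw1} holds for $\Psi\hB$ and $\GG_C$. Since $\hB(\bu^{(i)})=0$ for $u_i\in\{0,1\}$, we have $|\hB(\bu^{(i)})|\le\omega_\delta(\hB)$ for $u_i\notin[\delta,1-\delta]$. By {\bf C1},
\[
\|\hG-\Psi\hB\|\le\|\hB\|\sum_{i=1}^d\sup_{\bu:\,\delta\le u_i\le1-\delta}|\widehat{D_iC_n}(\bu)-D_iC(\bu)|+d(K_0+1)\,\omega_\delta(\hB).
\]
Let $n\to\infty$ and then $\delta\downarrow0$. By {\bf C2} and \eqref{eq:equi} for $\hB$, the left-hand side tends to zero in outer probability, which gives \eqref{eq:cw1} for $\hG$. Finally, $\phi(\Psi\hB)$ is measurable, so
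\[
\phi(\hG)^*-\phi(\hG)_*\le2\min\{2,\|\hG-\Psi\hB\|^*\}.
\]
The right-hand side tends to zero in mean, and \eqref{eq:cw2} follows.
\end{proof}

\end{document}
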